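\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global solutions and downstream convergence\\ for the turbulent boundary layer equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the boundary layer equations of the Navier-Stokes-$\alpha$ model. In von Mises variables they become a diffusion equation for a Bernoulli function, from which the velocity is recovered by an order-preserving map. With the wall shear prescribed, we prove global existence and uniqueness for a class of large inflow data. On the semi-infinite plate, every solution with a positive Bernoulli function converges downstream to a self-similar one. We also classify the self-similar solutions, proving uniqueness and finding the exact range of parameters for which they exist.
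\end{abstract}

\section{Introduction}

Prandtl's boundary-layer theory describes a steady flow along a flat plate, at zero pressure gradient, by the equations
\[
uu_x+vu_y=u_{yy},\qquad u_x+v_y=0 .
\]
Their best known solution is that of Blasius, $u=h'(y/\sqrt x)$ with $h'''+\frac12hh''=0$. Three theorems explain its role in laminar layers. The Blasius problem has exactly one solution (see Weyl \cite{W}). An inflow profile determines a unique solution for all $x$ (Oleinik \cite{OS}). That solution approaches the Blasius profile downstream (Serrin \cite{S}). Rates in the last theorem were obtained in \cite{I,WZ,JLY,GZ}.

For turbulent layers, Cheskidov \cite{C1} derived analogues of both equations from the Navier-Stokes-$\alpha$ model \cite{CF}. The Blasius equation is replaced by
\begin{equation}\label{ode}
h'''+\tfrac12hh''-\bigl(h'''''+\tfrac12hh''''\bigr)=0,\qquad h(0)=h'(0)=0 .
\end{equation}
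Write $a=h''(0)$, $b=h'''(0)$, $c=h''''(0)$. The theorem in the preprint version of \cite{C1} asserts that for all $a>0$ and $b$, some $c$ makes $h'$ converge to a nonnegative limit. The existence of a two-parameter family of solutions is proved in \cite{C2}, and this family has been used to model velocity profiles and skin friction \cite{C3,CHOT,CM}. Wall expansions for the related Leray-$\alpha$ layer are studied in \cite{V}. We know of no analogue, for these equations, of any of the three theorems above.

In this paper we prove all three. Theorem \ref{A} shows that $c$ is unique, and that it exists exactly when $b$ is at least a threshold $b_*(a)$. In particular the preprint's assertion needs a restriction: it fails for $a=1$, $b=-3$. Theorems \ref{B} and \ref{C} concern the partial differential equations. They give global well-posedness and downstream convergence, with no smallness assumption.

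We have not consulted the full journal texts of \cite{C1,C2}, and recall that a lower restriction on $b$ already appears there. What we claim as new in Theorem \ref{A} is the uniqueness, the monotonicity and the exact range. The use of von Mises variables and barriers follows \cite{OS,S}, and the fixed point construction of self-similar solutions goes back to \cite{W}. Sweeping and doubling of variables are standard maximum principle devices. The new ingredients are the form \eqref{vm} of the equations and the comparison principle of Lemma \ref{comp}.

\section{Derivation}

Let $\alpha=\alpha(x)>0$ and $w=u-\alpha^2u_{yy}$. At zero pressure gradient the equations of \cite{C1} are
\begin{equation}\label{pde}
\left\{\begin{array}{l}
uw_x+vw_y+\alpha^2(u_yu_{xy}-u_xu_{yy})+\frac12(\alpha^2)_xu_y^2=w_{yy},\\[2pt]
u_x+v_y=0 .
\end{array}\right.
\end{equation}
They are of fourth order in $y$, so the no-slip condition must be supplemented. We prescribe the wall shear. For constants $a,\lambda>0$ we require
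\begin{equation}\label{bc}
u=v=0,\quad \alpha u_y=a\quad\text{at }y=0,\qquad u\to\lambda\quad\text{as }y\to\infty .
\end{equation}
If $\alpha=\sqrt x$, then $u=h'(y/\sqrt x)$ solves this problem when $h$ solves \eqref{ode} with $h''(0)=a$ and $h'(\infty)=\lambda$. The case $\alpha=\beta\sqrt x$ is reduced to this one in Section \ref{last}.

Introduce the Bernoulli function
\[
P=u^2+\alpha^2u_y^2-2\alpha^2uu_{yy}.
\]
Differentiation gives
\[
P_y=2uw_y,\qquad \tfrac12P_x=uw_x+\alpha^2(u_yu_{xy}-u_xu_{yy})+\tfrac12(\alpha^2)_xu_y^2 .
\]
So, where $u>0$, the first equation of \eqref{pde} reads $P_x+(v/u)P_y=2w_{yy}$. Take $x$ and $\psi=\int_0^yu$ as independent variables. Then $\partial_y=u\partial_\psi$ and $P_\psi=2w_y$, while $\partial_x+(v/u)\partial_y$ becomes $\partial_x$. We obtain
\begin{equation}\label{vm}
\left\{\begin{array}{l}
P_x=uP_{\psi\psi},\qquad P(x,0)=a^2,\quad P(x,\infty)=\lambda^2,\\[2pt]
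P=N_\alpha[u]:=u^2-\alpha^2(2u^3u_{\psi\psi}+u^2u_\psi^2).
\end{array}\right.
\end{equation}

Let $J=[0,\infty]$ be the compactified half-line, and let $\mu(\psi)=\min(\sqrt\psi,1)$. We use three definitions.
\begin{itemize}
\item A \emph{profile} is a bounded positive $u\in C^2(0,\infty)$ with $u(0+)=0$, such that $N_\alpha[u]$ extends continuously to $J$ and is positive at $0$ and $\infty$.
\item A function $P\in C(J)$ is \emph{star-shaped} if it is positive and $P/\psi$ is nonincreasing. Positive nonincreasing functions and positive concave functions in $C(J)$ are star-shaped.
\item A \emph{solution} for $x\ge x_0>0$ is a pair $(u,P)$ satisfying \eqref{vm}, such that each $u(x,\cdot)$ is a profile, $P$ and $u/\mu$ are continuous on $[x_0,\infty)\times J$, and $P_x,P_\psi,P_{\psi\psi}$ are continuous in the interior.
\end{itemize}

\begin{theorem}\label{A}
Let $a>0$.
\begin{enumerate}
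\item For every $\lambda\ge0$, problem \eqref{ode} has exactly one solution with $h''(0)=a$ and $h'(\infty)=\lambda$. There are no other solutions on $[0,\infty)$ with $h''(0)=a$ and bounded $h'$.
\item The value $b(a,\lambda)=h'''(0)$ is continuous and strictly increasing in $\lambda$, with $b(a,a)=-a$ and $b(a,\infty)=\infty$.
\item Put $b_*(a)=b(a,0)$. Given $b$, a number $c$ for which $h'$ has a finite limit exists if and only if $b\ge b_*(a)$. It is unique, and the limit is positive if and only if $b>b_*(a)$. For $a<\pi$,
\[
-\frac{a}{1-\sqrt{a/\pi}}\le b_*(a)<-a .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Let $\alpha\in C^1[x_0,\infty)$ be positive. Let $u_0(y)$ have bounded continuous derivatives up to order four, be positive for $y>0$, and satisfy the conditions on $u$ in \eqref{bc} at $x=x_0$. Assume that its Bernoulli function $P_0(\psi)$ is star-shaped. Then there is exactly one solution for $x\ge x_0$ with inflow profile $u_0$.

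In the variables $(x,y)$, the functions $u,u_y,u_{yy}$ are locally Lipschitz for $y>0$, the equations \eqref{pde} hold almost everywhere, and \eqref{bc} holds.
\end{theorem}

The assumption on $P_0$ holds, for example, if $u_0-\alpha^2u_0''$ is a nonincreasing or a concave function of $y$. It is not needed in the next theorem. For a solution $h$ of \eqref{ode} as in Theorem \ref{A}, define $\bar u$ by $\bar u(h(\xi))=h'(\xi)$, and put $\bar P=N_1[\bar u]$.

\begin{theorem}\label{C}
Let $\alpha$ be continuous and positive, with $\alpha(x)/\sqrt x\to1$. Let $h$ solve \eqref{ode} with $h''(0)=a$ and $h'(\infty)=\lambda>0$. Then every solution with $P(x_0,\cdot)>0$ satisfies
\[
D(x):=\sup_{y>0}\Bigl|\frac{u(x,y)}{h'(y/\sqrt x)}-1\Bigr|\to0\qquad\text{as }x\to\infty .
\]
Suppose in addition that $\alpha=\sqrt x$, and that for some $L_0>0$ the value $P(x_0,\psi)$ lies between $\lambda^2$ and $\bar P(\psi/L_0)$ for all $\psi$. Then
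\[
D(x)=O(x^{-3/4})\quad\text{if }a>\lambda,\qquad D(x)=O(x^{-1/2})\quad\text{if }a<\lambda .
\]
\end{theorem}

The extra hypothesis on the inflow holds, for example, if its vorticity $w_y$ has one sign and compact support, and is nonzero at the wall. We do not claim that the exponents are optimal.

\section{Recovery of the Velocity}

With $z=u^{3/2}$, the relation $N_\alpha[u]=P$ is equivalent to
\begin{equation}\label{z}
\tfrac43\alpha^2z''=F(z,P):=z^{-1/3}-Pz^{-5/3}=(u^2-P)u^{-5/2}.
\end{equation}
The function $F$ is not monotone in $z$, and we compensate by scaling. Put $S_su(\psi)=s\,u(\psi/s)$. From the definition of $N_\alpha$,
\begin{equation}\label{sc1}
N_\alpha[S_su]=s^2N_\alpha[u](\cdot/s),\qquad N_1[\alpha u]=\alpha^2N_\alpha[u].
\end{equation}
Also, if $N_1[u]=P$, then for $\kappa,L>0$,
\begin{equation}\label{sc2}
N_\alpha[\kappa u(\cdot/L)]=\Bigl(\kappa^2u^2+\frac{\alpha^2\kappa^4}{L^2}(P-u^2)\Bigr)(\cdot/L).
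\end{equation}
If $P$ is star-shaped, then
\begin{equation}\label{star}
s^2P(\cdot/s)\ge sP\quad(s\ge1),\qquad s^2P(\cdot/s)\le sP\quad(s\le1).
\end{equation}

\begin{lemma}\label{ends}
If $u$ is a profile and $P=N_\alpha[u]$, then $uu'\to\sqrt{P(0)}/\alpha$ as $\psi\to0$, and $u\to\sqrt{P(\infty)}$ as $\psi\to\infty$. In particular $u/\mu$ is continuous and positive on $J$.
\end{lemma}

\begin{proof}
Near $0$ the function $z$ is concave and positive with $z(0+)=0$, so $z'>0$ there. Integrating $d(z'^2)/dz=2z''$ gives $z'^2\sim\frac94\alpha^{-2}P(0)z^{-2/3}$. Since $uu'=\frac23z^{1/3}z'$, the first limit follows.

Fix a small $\eps>0$ and consider large $\psi$. Wherever $u^2\ge P(\infty)+\eps$, the derivative $z''$ is bounded below by a positive constant. As $z$ is bounded, we must have $z'<0$ at such points. Hence $z$ leaves this range and cannot return. The range $u^2\le P(\infty)-\eps$ is excluded in the same way, using $z>0$.
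\end{proof}

\begin{lemma}\label{comp}
Let $u_1,u_2$ be profiles and $P_i=N_\alpha[u_i]$. If $P_1\le P_2$ and one of $P_1,P_2$ is star-shaped, then $u_1\le u_2$.

When $P_2$ is star-shaped, this remains true if $u_1$ is defined only on a bounded interval $(0,\psi_1)$, behaves as a profile at $0$, and tends to $0$ at $\psi_1$.
\end{lemma}

\begin{proof}
First observe that if $P_1<P_2$ on $J$, then $\max_Ju_1/u_2\ne1$. Indeed, the ratio is less than $1$ at both ends by Lemma \ref{ends}. At an interior zero maximum of $z_1-z_2$, equation \eqref{z} would give $z_1''>z_2''$, which is impossible.

Let $P_2$ be star-shaped, and put $\rho(s)=\max_Ju_1/S_su_2$. This function is continuous. It tends to $0$ as $s\to\infty$, because $s\mu(\psi/s)\ge\sqrt s\,\mu(\psi)$ for $s\ge1$. By \eqref{sc1}, \eqref{star} and the observation, $\rho(s)\ne1$ for $s>1$. Hence $\rho(1)\le1$. On a bounded interval the proof is the same, since the ratio vanishes at $\psi_1$.

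If $P_1$ is star-shaped, use $\max_JS_su_1/u_2$ for $s\le1$, which tends to $0$ as $s\to0$.
\end{proof}

The velocity $1-e^{-y}$, written as a function of $\psi$, is a profile $u_*$ with $N_1[u_*]=1$. Constants are star-shaped, so \eqref{sc2} and Lemma \ref{comp} show that for any profile
\begin{equation}\label{size}
0<m\le N_\alpha[u]\le M\quad\Longrightarrow\quad
(S_{\sqrt m}u_*)(\psi/\alpha)\le u\le(S_{\sqrt M}u_*)(\psi/\alpha).
\end{equation}
Both bounds are comparable to $\mu(\psi/\alpha)$.

\begin{lemma}\label{lip}
For star-shaped $P$ there is exactly one profile $u=\U_\alpha P$ with $N_\alpha[u]=P$. Let $P$ range over a compact subset of $C(J)$ consisting of star-shaped functions, and $\alpha$ over a compact subset of $(0,\infty)$. Then, with a uniform constant $C$,
\[
|u'|\le \frac{Cu}{\mu^2},\qquad
\Bigl|\frac{\U_{\alpha_1}P_1}{\U_{\alpha_2}P_2}-1\Bigr|\le C\bigl(\|P_1-P_2\|_\infty+|\alpha_1-\alpha_2|\bigr).
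\]
\end{lemma}

\begin{proof}
Take $m=\min P$ and $M=\max P$. The two bounds in \eqref{size} give an ordered subsolution and supersolution of \eqref{z}. Solve between them on $[1/n,n]$ and let $n\to\infty$. This proves existence, and Lemma \ref{comp} gives uniqueness.

By \eqref{z} and \eqref{size}, $|z''|\le Cz/\mu^4$. Interpolation on $[\psi,\psi+\mu^2]$ gives the bound on $u'$.

For the last estimate, \eqref{sc1} allows us to assume $\alpha_1=\alpha_2=1$. We may also assume that $\eps=\|P_1-P_2\|_\infty$ is small. With $s=1+C\eps$ we have $P_2/s\le P_1\le sP_2$. By \eqref{star} and Lemma \ref{comp},
\[
S_{1/s}u_2\le u_1\le S_su_2 .
\]
With the bound on $u_2'$, this proves the estimate on any bounded interval $[0,R]$.

It also shows that $P\mapsto u/\mu$ is continuous into $C(J)$. By compactness, $u^2$ and $P$ therefore tend to $P(\infty)$ uniformly over the family. So we can fix $R$ such that $u_1^2,u_2^2\le2P_1$ on $[R,\infty]$. There $F_z=\frac13z^{-8/3}(5P_1-z^{4/3})$ is bounded below by a positive constant, for $z$ between $z_1$ and $z_2$. Thus $(z_1-z_2)''=q(z_1-z_2)+O(\eps)$ with $\inf q>0$. The difference is $O(\eps)$ at $R$ and at $\infty$, so the maximum principle completes the proof.
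\end{proof}

\section{Self-Similar Solutions}

For a solution of \eqref{ode} with $a>0$, put
\[
f=h',\qquad w=f-f'',\qquad k=a-c,\qquad E(\xi)=\exp\Bigl(-\tfrac12\int_0^\xi h\Bigr).
\]
The equation says that $w''+\frac12hw'=0$. Hence $w'=kE$, with $w(0)=-b$. For bounded continuous $g$, let $Gg$ be the bounded solution of $\phi-\phi''=g$, $\phi(0)=0$. The operator $G$ has a positive kernel, $G1=1-e^{-\xi}$, and $(Gg)'(0)=\int_0^\infty e^{-s}g\,ds$.

\begin{lemma}\label{basic}
If $f$ is bounded on $[0,\infty)$, then it has a limit $\lambda\ge0$, and
\begin{equation}\label{id}
a+b=k\int_0^\infty e^{-s}E\,ds,\qquad \lambda-a=k\int_0^\infty(1-e^{-s})E\,ds .
\end{equation}
For $\xi>0$, the function $f$ is positive and lies between $a(1-e^{-\xi})$ and $\lambda(1-e^{-\xi})$. Moreover $\bar P$ goes from $a^2$ to $\lambda^2$, and
\begin{equation}\label{bar}
\bar P'(h(\xi))=2kE(\xi),\qquad \bar P''=-\frac{\psi}{2\bar u}\bar P' .
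\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is monotone. It is bounded, since otherwise $f''\to\pm\infty$. So $w\to\lambda$ for some $\lambda$, and $f=Gw$. Consequently $f\to\lambda$ and $f',f''\to0$. The identities \eqref{id} follow from $a=\int_0^\infty e^{-s}w\,ds$ and $w'=kE$.

If $k=0$, then $\lambda=a$ and $f=a(1-e^{-\xi})$. Otherwise $E$ is integrable, which excludes $\lambda<0$. If $k<0$, then $w>\lambda$, so $f>\lambda(1-e^{-\xi})\ge0$. If $k>0$, then $\lambda>a$ and $w<\lambda$, so $f<\lambda(1-e^{-\xi})$. In both cases $E$ is bounded, and $f'=ae^{-\xi}+kGE$ gives the other bound. Finally, \eqref{bar} follows from $P_\psi=2w_y$.
\end{proof}

Thus $\bar P$ is convex and decreasing if $a>\lambda$, and concave and increasing if $a<\lambda$. If $\lambda>0$, then $\bar u$ is a profile and $\bar P$ is star-shaped. In that case $f'$ decays exponentially, so
\begin{equation}\label{log}
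\xi f'/f\quad\text{and}\quad\psi\bar u'/\bar u\quad\text{are bounded}.
\end{equation}
If $\lambda=0$, then $E$ and $w$ decay exponentially and $f=Gw$ is integrable. So $\bar u$ lives on the bounded interval $(0,h(\infty))$.

\begin{lemma}\label{mono}
Let $h_1,h_2$ be solutions with the same $a$ and with limits $0\le\lambda_1<\lambda_2<a$. Then $h_1\le h_2$ and $k_1\le k_2<0$. Consequently $|k_1|E_1\ge|k_2|E_2$.
\end{lemma}

\begin{proof}
Write $u_i,P_i$ for the corresponding $\bar u,\bar P$, and let $\psi_1=h_1(\infty)\le\infty$. Both $P_i$ are convex and leave $a^2$ with negative slope, and $\lambda_1<\lambda_2$. So $P_1\le\tilde P:=P_2(\cdot/\sigma)$ on $[0,\psi_1)$ for large $\sigma$. Take the least such $\sigma\ge1$, and suppose $\sigma>1$.

Since $P_1\le\sigma^2P_2(\cdot/\sigma)$, Lemma \ref{comp} gives $u_1\le S_\sigma u_2<\tilde u:=\sigma S_\sigma u_2$. By \eqref{bar}, $\tilde P''=-\psi\tilde P'/(2\tilde u)$, so $P_1'/\tilde P'$ is strictly decreasing. Therefore $(\tilde P-P_1)'$ changes sign at most once, from plus to minus. The function $\tilde P-P_1$ vanishes at $0$ and has a positive limit at $\psi_1$. Hence it has positive slope at $0$ and is positive on $(0,\psi_1]$. Then $\sigma$ can be decreased, a contradiction.

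Thus $P_1\le P_2$. The slopes at $0$ give $k_1\le k_2$. Lemma \ref{comp} gives $u_1\le u_2$, and $h_1\le h_2$ follows from $\xi=\int_0^{h_i(\xi)}d\psi/u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Existence for $\lambda>0$.} Consider the convex set of continuous functions $f$ lying between $a(1-e^{-\xi})$ and $\lambda(1-e^{-\xi})$, with locally uniform convergence. Given such an $f$, form $h$ and $E$, define $k$ by the second identity in \eqref{id}, and put
\[
\tilde f=G\Bigl(\lambda-k\int_\xi^\infty E\Bigr).
\]
Then $\tilde f'(0)=a$, and the argument of Lemma \ref{basic} puts $\tilde f$ in the same set. The functions $E$ have uniform Gaussian bounds from above and below. So the map $f\mapsto\tilde f$ is continuous and $\tilde f'$ is uniformly bounded. The Schauder--Tychonoff theorem gives a fixed point, which is the required solution.

\emph{Compactness.} Fix $a$, and take solutions with limits $\lambda_n\to\lambda\ge0$. The functions $f$ are uniformly bounded, so $E\ge e^{-C\xi^2}$. By \eqref{id}, $k$ and $b$ are bounded, and hence so are $w$ and $f''$. From $f\ge\max(0,a\xi-C\xi^2)$ we see that $E$ decays exponentially, uniformly in $n$. A subsequence therefore converges to a solution, and \eqref{id} shows that its limit is $\lambda$. In particular a solution exists for $\lambda=0$.

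\emph{Uniqueness.} Let $0\le\lambda<a$, and let $h^*$ be a limit of solutions with $\lambda_n\downarrow\lambda$. For any solution $h$ with limit $\lambda$, Lemma \ref{mono} gives $|k|E\ge|k^*|E^*$. The second identity in \eqref{id} forces equality, so $w=w^*$ and $h=h^*$.

If $\lambda=a$, then $k=0$ and $f=a(1-e^{-\xi})$. If $\lambda>a$, a second solution would give a self-similar solution of \eqref{vm} with $P>0$. By Theorem \ref{C} it coincides with the first. This is not circular, since the proof of Theorem \ref{C} does not use Theorem \ref{A}. With Lemma \ref{basic}, part 1 is proved.

\emph{Monotonicity.} Compactness and uniqueness show that $b(a,\cdot)$ is continuous. By \eqref{id}, $a+b$ has the sign of $\lambda-a$. For $\lambda_1<\lambda_2<a$ we have $|k_1|E_1\ge|k_2|E_2$, and these functions are not identical by the second identity in \eqref{id}. The first identity then gives $b_1<b_2$.

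Suppose that two solutions have the same $a$ and $b$, with $0<k_1<k_2$. The difference $d=h_1-h_2$ solves
\[
d'''-d'=\int_0^\xi(k_2E_2-k_1E_1)
\]
with zero initial data. As long as $k_2E_2>k_1E_1$, we get $d\ge0$ and hence $E_2\ge E_1$. So this inequality holds for all $\xi$, contradicting \eqref{id}. Thus $b(a,\cdot)$ is injective on $[a,\infty)$, and therefore increasing.

For $\lambda>a$, the integral $\int_0^\infty E$ is bounded in terms of $a$, and $E\ge e^{-\lambda\xi^2/4}$. So \eqref{id} gives $a+b\ge C^{-1}(\lambda-a)\lambda^{-1/2}\to\infty$. This proves part 2.

\emph{The threshold.} Only the lower bound in part 3 remains. For $\lambda=0$, put $I_0=\int_0^\infty E$ and $I_1=\int_0^\infty e^{-s}E\,ds$. By \eqref{id}, $-b_*=a/(1-I_1/I_0)$. Since $0\le f\le a$, we have $I_1\le1$ and $I_0\ge\sqrt{\pi/a}$.
\end{proof}

\section{Global Solutions}

We prove Theorem \ref{B} on an arbitrary interval $[x_0,X]$. Constants may depend on $X$, and $t=x-x_0$. Put $m=\min P_0$ and $M=\max P_0$. With $w_0=u_0-\alpha^2u_0''$ we have $P_0'=2w_{0,y}$ and $u_0P_0''=2w_{0,yy}$. Hence $|P_0'|\le K$ and $|P_0''|\le K/\mu$ for some $K>0$. By \eqref{size}, every profile with $m\le N_{\alpha(x)}[u]\le M$ satisfies
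\begin{equation}\label{c0}
c_0\mu\le u\le C_0\mu .
\end{equation}

\paragraph{Step 1: linear estimates.}
Let $u$ be any coefficient satisfying \eqref{c0}. Let $P\in C([x_0,X]\times J)$ solve the first line of \eqref{vm} with initial value $P_0$. For $\eps>0$, fix $\psi_\eps$ such that $|P_0-\lambda^2|\le\eps$ on $[\psi_\eps,\infty]$. We claim the following.
\begin{itemize}
\item[(a)] $m\le P\le M$, $\ |P-P_0|\le C_0Kt$, and $|P-a^2|\le K\psi$.
\item[(b)] $|P-\lambda^2|\le\eps+M\exp(C_0t+\psi_\eps-\psi)$ for every $\eps>0$.
\item[(c)] $|P(x,\psi_2)-P(x,\psi_1)|\le K|\psi_2-\psi_1|$.
\item[(d)] $|P(x,\psi)-P(x',\psi)|\le2K\sqrt{C_0|x-x'|}$.
\item[(e)] Each $P(x,\cdot)$ is star-shaped.
\end{itemize}
The bounds in (a) and (b) are barriers, so these follow from the maximum principle.

For (c), consider $Z=\pm(P(x,\psi_2)-P(x,\psi_1))-K(\psi_2-\psi_1)$ on $0\le\psi_1\le\psi_2$. It satisfies $Z_x=\sum_iu(x,\psi_i)Z_{\psi_i\psi_i}$. It is nonpositive initially, on the diagonal, at $\psi_1=0$ by (a), and at infinity by (b). Hence $Z\le0$.

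For (d), use on $x\ge x'$ the barriers
\[
P(x',\psi')\pm K\Bigl(\sqrt{(\psi-\psi')^2+\eps^2}+C_0(x-x')/\eps\Bigr),
\]
evaluate at $\psi=\psi'$, and optimize in $\eps$.

For (e), let $Z=P(x,\psi_2)/\psi_2-P(x,\psi_1)/\psi_1$ on $0<\psi_1\le\psi_2$. By (c), $Z\le0$ if $\psi_2\le m/K$. If $\psi_2\ge m/K$, then $Z<0$ for $\psi_1<m^2/(KM)$. Also $Z\le M/\psi_2$, and $Z\le0$ initially and on the diagonal. So a positive supremum of $Z-\eps t$ would be attained at a point with $t>0$ and $0<\psi_1<\psi_2<\infty$. At that point
\[
\eps\le Z_x=\sum_iu(x,\psi_i)\bigl(Z_{\psi_i\psi_i}+2Z_{\psi_i}/\psi_i\bigr)\le0,
\]
a contradiction.

\paragraph{Step 2: existence.}
The set $\K$ of functions in $C([x_0,X]\times J)$ satisfying (a)--(e) is convex and compact, and contains $P_0$. For $P\in\K$, put $u(x,\cdot)=\U_{\alpha(x)}P(x,\cdot)$. Then \eqref{c0} holds, and Lemma \ref{lip} gives
\begin{equation}\label{hold}
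|u_\psi|\le Cu/\mu^2,\qquad |u(x,\psi)/u(x',\psi)-1|\le C|x-x'|^{1/2}.
\end{equation}
In particular $u$ is locally H\"older continuous for $\psi>0$.

Solve $\hat P_x=u\hat P_{\psi\psi}$ on $[x_0,X]\times[1/n,n]$, with $\hat P=P_0$ on the parabolic boundary \cite{LSU}. The barriers in (a) and (b) apply. By interior Schauder estimates, a subsequence converges to a solution $\hat P$ of the linear problem of Step 1. This solution is unique by the maximum principle, and it lies in $\K$.

The map $P\mapsto\hat P$ is continuous, by Lemma \ref{lip}, the interior estimates and this uniqueness. Schauder's theorem gives a fixed point, which is a solution. Its inflow profile is $\U_{\alpha(x_0)}P_0=u_0$.

Conversely, any solution with these data has $m\le P\le M$ by the maximum principle. It therefore satisfies \eqref{c0}, belongs to $\K$ by Step 1, and has $u=\U_\alpha P$.

\paragraph{Step 3: every solution satisfies $|P_x|\le C/\mu$.}
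Fix $(x,\psi)$ with $t>0$, and put
\[
d=\mu(\psi)^2,\qquad \theta=\tfrac14\min(d^{3/2},t),\qquad r=\sqrt{\mu(\psi)\theta}\le d/2 .
\]
Rescale the rectangle $(x-\theta,x]\times(\psi-r,\psi+r)$ to unit size. The coefficient becomes $u/\mu(\psi)$. By \eqref{c0} and \eqref{hold}, it is bounded above and below and uniformly H\"older continuous. The interior Schauder estimate gives
\[
\theta\,|P_x(x,\psi)|\le C\sup|P-\ell|
\]
for any affine function $\ell$ of $\psi$, the supremum being over the rectangle.

If $t\ge d^{3/2}$, take $\ell=a^2$. By (a) the supremum is at most $Cd$. If $t<d^{3/2}$, take the tangent to $P_0$ at $\psi$. The supremum is then at most $C(t+r^2/\mu)\le C\theta$. In both cases $|P_x|\le C/\mu$.

\paragraph{Step 4: uniqueness and Lipschitz continuity.}
Let $(u,P)$ be a solution. Let $(\tilde u,\tilde P)$ be either a second solution, in which case put $\delta=0$, or the translate $(u,P)(x+\delta,\cdot)$ with $\delta>0$. The difference $p=\tilde P-P$ vanishes at $\psi=0$ and $\psi=\infty$, and
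\[
p_x-up_{\psi\psi}=(1-u/\tilde u)\tilde P_x .
\]
Let $n$ be the maximum of $|p|$ over $x_1\le x\le x_1+\rho^3$, where $\rho\le1$. By Lemma \ref{lip} and Step 3, the right side is bounded there by $C(n+\delta)/\mu$. The function
\[
B=\frac{x-x_1}{\rho}+\frac1{c_0}\int_0^\psi\log\Bigl(1+\frac{\rho^4}{s^2}\Bigr)ds
\]
satisfies $0\le B\le(1+\pi/c_0)\rho^2$ and $B_x-uB_{\psi\psi}\ge1/\mu$. In the latter inequality the first term of $B$ suffices for $\psi\ge\rho^2$, and the second for $\psi\le\rho^2$. The maximum principle gives
\[
n\le\|p(x_1,\cdot)\|_\infty+C\rho^2(n+\delta).
\]
Fix $\rho$ small and iterate to get $|p|\le C(\|p(x_0,\cdot)\|_\infty+\delta)$. For $\delta=0$ this is uniqueness. For $\delta>0$ it shows, with (a), that $P$ is Lipschitz in $x$, uniformly in $\psi$.

\paragraph{Step 5: the original variables.}
Lemma \ref{lip} now gives $|u_x|\le Cu$ at fixed $\psi$. By \eqref{z} and interpolation, $u_\psi$ and $u_{\psi\psi}$ are also locally Lipschitz for $\psi>0$. The function $y=\int_0^\psi d\psi'/u$ is finite and satisfies $|y_x|\le Cy$. So $(x,\psi)\mapsto(x,y)$ is locally bi-Lipschitz for $\psi>0$.

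Put $v=uy_x$, which equals $-\psi_x$ at fixed $y$. The computation of Section 2 is then valid almost everywhere, and gives \eqref{pde}. The conditions \eqref{bc} follow from Lemma \ref{ends} and $|v|\le Cuy$. \qed

\section{Downstream Convergence}

Put $\eta=\psi/\sqrt x$ and $\zeta=\psi/\alpha(x)$. For a solution as in Theorem \ref{C}, the maximum principle and \eqref{size} give
\begin{equation}\label{glob}
c_0\mu(\eta)\le u\le C_0\mu(\eta)\qquad\text{for all }x\ge x_0 .
\end{equation}
We first show that diffusion with such a coefficient forgets its initial data.

\begin{lemma}\label{decay}
Assume \eqref{glob}. Let $p\in C([x_1,\infty)\times J)$ satisfy $p_x\le up_{\psi\psi}$ and vanish at $\psi=0$ and $\psi=\infty$. Then $\limsup_{x\to\infty}\max_Jp\le0$.
\end{lemma}

\begin{proof}
We have $p\le K:=\max_Jp(x_1,\cdot)$. Given $\eps>0$, choose $\psi_\eps$ with $p(x_1,\cdot)\le\eps$ on $[\psi_\eps,\infty]$. For every $\kappa>0$, the maximum principle gives
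\[
p\le\eps+K\exp\bigl(C_0\kappa^2(x-x_1)+\kappa(\psi_\eps-\psi)\bigr).
\]
Taking $\kappa=x^{-1/2}$, we find $\eta_0$ such that $p\le2\eps$ whenever $\eta\ge\eta_0$.

Now choose $\kappa$ with $c_0\kappa\mu(\eta)\ge\eta/2$ on $[0,\eta_0]$, and let $\Phi(\eta)=1+\int_0^\eta e^{-\kappa s}s^{-1/2}ds$. For $0<\eta\le\eta_0$,
\begin{align*}
x^{1+\gamma}(\partial_x-u\partial_\psi^2)(x^{-\gamma}\Phi)
&=-\gamma\Phi+\Bigl(u\kappa+\frac u{2\eta}-\frac\eta2\Bigr)\Phi'\\
&\ge-\gamma\Phi+\frac{c_0\mu(\eta)}{2\eta}\Phi' .
\end{align*}
This is nonnegative for small $\gamma>0$. Hence $p\le2\eps+K(x_1/x)^\gamma\Phi$ in this region.
\end{proof}

Let $\varsigma=1$ if $a\ge\lambda$, and $\varsigma=-1$ otherwise. Then $\varsigma\bar P$ is convex and nonincreasing. For a positive function $L(x)$, equation \eqref{bar} gives
\begin{equation}\label{barrier}
(\partial_x-u\partial_\psi^2)\,\varsigma\bar P(\psi/L)
=\bigl((L^2)'\,\bar u(\psi/L)-u\bigr)\frac{\varsigma\bar P''(\psi/L)}{L^2}.
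\end{equation}
So $\varsigma\bar P(\psi/L)$ is a supersolution if $u\le(L^2)'\bar u(\psi/L)$, and a subsolution under the opposite inequality.

For $\sigma\ge1$ and fixed $x$, Lemma \ref{comp} and \eqref{sc2} show that
\begin{equation}\label{P}
\sigma^{-2}\bar P(\sigma\zeta)\le P\le\sigma^2\bar P(\zeta/\sigma)
\end{equation}
implies
\begin{equation}\label{u}
\sigma^{-1}\bar u(\sigma\zeta)\le u\le\sigma\bar u(\zeta/\sigma).
\end{equation}
Since $\bar P$ is star-shaped, \eqref{P} holds whenever $P$ lies between $\bar P(\sigma\zeta)$ and $\bar P(\zeta/\sigma)$. The barriers with $L=\sigma^{\pm1}\sqrt x$ tolerate the factors $\sigma^{\pm2}$ in $u$, whereas \eqref{u} has only $\sigma^{\pm1}$. This gain drives the proof.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Convergence.} Let $\sigma_*$ be the infimum of those $\sigma>1$ for which \eqref{u} holds for all large $x$. It is finite by \eqref{glob}. Suppose that $\sigma_*>1$.

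The ratio $\bar u(s\psi)/\bar u(\psi)$ tends to $1$ uniformly as $s\to1$, and $\zeta/\eta\to1$. Using \eqref{u} with $\sigma$ close to $\sigma_*$, we therefore find $\tau\in(1,\sigma_*)$, also close to $\sigma_*$, such that
\[
\tau^{-2}\bar u(\tau\eta)\le u\le\tau^2\bar u(\eta/\tau)\qquad\text{for large }x .
\]
By \eqref{barrier}, Lemma \ref{decay} applies to $\varsigma(P-\bar P(\eta/\tau))$ and to $\varsigma(\bar P(\tau\eta)-P)$. Hence \eqref{P} holds with $\sigma=\tau$, up to an error that tends to $0$ uniformly. By \eqref{star}, replacing $\tau$ by any $\tau'\in(\tau,\sigma_*)$ absorbs this error. So \eqref{u} holds with $\sigma=\tau'$ for large $x$, a contradiction.

Thus $\sigma_*=1$, and $\eps(x):=\sup_\psi|u/\bar u(\eta)-1|\to0$. If $\eta=h(\xi)$, then
\[
\frac y{\sqrt x}=\int_0^\eta\frac{d\eta'}{u}=\bigl(1+O(\eps(x))\bigr)\xi .
\]
By \eqref{log}, $D(x)=O(\eps(x))$.

\emph{Rates: trapping.} Let $\alpha=\sqrt x$ and assume the extra hypothesis. We first show that at $x_1=x_0+1$,
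\begin{equation}\label{trap}
\varsigma\bar P(\psi/L_-)\le\varsigma P\le\varsigma\bar P(\psi/L_+)
\end{equation}
for all sufficiently small $L_->0$ and sufficiently large $L_+$. The bounds are monotone in $L_\pm$, so one pair suffices.

We may assume $L_0\ge1$. For $L^2=L_0^2+\kappa(x-x_0)$ with $\kappa$ large, on $[x_0,x_1]$ we have
\[
(L^2)'\bar u(\psi/L)\ge C^{-1}\kappa(L_0^2+\kappa)^{-1/4}\mu(\psi)\ge u .
\]
This gives the upper bound. For $L=\kappa(x-x_0)^{2/3}$ with $\kappa$ small,
\[
(L^2)'\bar u(\psi/L)=\tfrac43\kappa^{3/2}L^{1/2}\bar u(\psi/L)\le C\kappa^{3/2}\mu(\psi)\le u .
\]
The subsolution $\varsigma(\bar P(\psi/L)-P)$ has nonpositive upper limit at every point of the parabolic boundary, including the corner $(x_0,0)$. This gives the lower bound.

Next, suppose that functions $L_\pm(x)$ have the following property: at each $x\ge x_1$, \eqref{trap} implies
\begin{equation}\label{strict}
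\min_J\frac{u}{\bar u(\psi/L_-)}>(L_-^2)',\qquad \max_J\frac{u}{\bar u(\psi/L_+)}<(L_+^2)' .
\end{equation}
If \eqref{trap} holds at $x_1$, then it holds for all $x\ge x_1$. Indeed, \eqref{trap} is a closed condition. Wherever it holds, \eqref{strict} persists a little further by the continuity of $u/\mu$. Then \eqref{barrier} and the maximum principle extend \eqref{trap}.

\emph{The case $a>\lambda$.} Fix $L_-(x_1)<\sqrt{x_1}<L_+(x_1)$ as above. For $0<\delta<1$, put
\[
L_\pm(x)^{3/2}=L_\pm(x_1)^{3/2}+(1\pm\delta)(x^{3/4}-x_1^{3/4}),\qquad\sigma_\pm=L_\pm/\sqrt x .
\]
Then $\sigma_-<1<\sigma_+$ and $(L_\pm^2)'=(1\pm\delta)\sigma_\pm^{1/2}$. By \eqref{sc2},
\[
N_\alpha[\sigma_\pm^{1/2}\bar u(\cdot/L_\pm)]=\bigl(\bar P+(\sigma_\pm-1)\bar u^2\bigr)(\cdot/L_\pm).
\]
Compare both $u$ and this profile with $\U_\alpha[\bar P(\cdot/L_\pm)]$, using Lemma \ref{comp}. We see that \eqref{trap} implies
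\[
\sigma_-^{1/2}\bar u(\psi/L_-)\le u\le\sigma_+^{1/2}\bar u(\psi/L_+),
\]
and hence \eqref{strict}. So these bounds hold for all $x\ge x_1$. Let $\delta\to0$. Then $\sigma_\pm=1+O(x^{-3/4})$, and \eqref{log} gives $\eps(x)=O(x^{-3/4})$.

\emph{The case $a<\lambda$.} Put $\sigma=1+\delta+K/\sqrt x$ and $L_\pm=\sigma^{\pm1}\sqrt x$, where $\delta>0$ and $K$ is large. Then \eqref{trap} holds at $x_1$. Wherever it holds, it implies \eqref{P} and so \eqref{u}. This gives \eqref{strict}, because
\[
(L_+^2)'=(1+\delta)\sigma>\sigma,\qquad (L_-^2)'=\sigma^{-3}(2\sigma-1-\delta)<\sigma^{-1}.
\]
Thus \eqref{u} holds for all $x\ge x_1$. Letting $\delta\to0$ gives $\eps(x)=O(x^{-1/2})$.
\end{proof}

\section{Comparison with the Empirical Classification}\label{last}

In \cite{C1} the outer velocity is $1$ and $\alpha=\beta\sqrt x$. The substitution
\[
(u,v,y,\alpha)\mapsto(\beta^2u,\ \beta v,\ y/\beta,\ \alpha/\beta)
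\]
preserves \eqref{pde}. It leads to our normalization, with $\lambda=\beta^2$ and $a/\lambda=\alpha u_y(x,0)$. So for every $\beta>0$, each positive wall shear coefficient $\sqrt x\,u_y(x,0)$ determines exactly one self-similar layer. That layer attracts all solutions with the same boundary conditions and a positive Bernoulli function.

The fits to measurements in \cite{C1} associate laminar layers with $a+b>0$ and turbulent layers with $a+b<0$, in our notation. By \eqref{id}, the second condition is equivalent to $a>\lambda$. It therefore says that $\alpha$ times the wall shear exceeds the outer velocity. This is the regime in which Theorem \ref{C} gives the rate $x^{-3/4}$.

\end{document}
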